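\documentclass[leqno, 10pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tD}{\tilde{\Delta}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Oo}{\operatorname{O}}
\numberwithin{equation}{section}

\begin{document}
\title[A Short Proof of Ponge's Formula]{A Short Proof of Ponge's Formula for the Logarithmic Singularities of Conformal Green Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ponge expressed the logarithmic singularities of the Green functions of the conformal powers of the Laplacian as heat invariants of the Fefferman--Graham ambient metric. We give a short direct proof of this formula, which treats the GJMS operators and the fractional powers together. The Hadamard coefficients of the ambient Laplacian with pole on the null cone are homogeneous under dilations. They therefore assemble into an explicit Green function, whose logarithmic term can be read off. The proof uses neither conformal invariant theory nor Ricci-flatness.
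\end{abstract}

\maketitle

\section*{Introduction}
The ambient metric of Fefferman--Graham~\cite{FG} turns Riemannian objects in dimension $n+2$ into conformal objects in dimension $n$. Curvature contractions become conformal invariants, and the powers of the Laplacian become the operators $P_{k,g}$ of Graham--Jenne--Mason--Sparling~\cite{GJMS}. Scattering theory extends the latter to fractional $k$~\cite{GZ}. It is natural to ask whether the Green function of $P_{k,g}$ also comes from the ambient space.

Its logarithmic singularity $\gamma_{P_{k,g}}$ is a local conformal invariant~\cite{PR, Po1}, which Parker--Rosenberg~\cite{PR} found for the Yamabe operator in even dimension $n\leq 8$. Ponge~\cite{Po2} then obtained the general formula
\[
 \gamma_{P_{k,g}}=\frac{2}{\Gamma(k)}(4\pi)^{-\frac n2}\,\tilde a_{n-2k},
\]
where $\tilde a_{2j}$ is the heat invariant $a_{2j}$ evaluated on the ambient metric. The proof outlined in~\cite{Po2}, the only one we know of, is a reduction to Ricci-flat metrics. It relies on the conformal invariance of $\gamma_{P_{k,g}}$, the classification of conformal invariants~\cite{BEG, FG}, a comparison of $P_{k,g}$ with $\Delta_g^k$ for asymptotically Ricci-flat metrics, and a nonlinear version of the second main theorem of invariant theory.

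We prove the formula (Theorem~\ref{thm:main}) without any of these, by writing down the Green function. The idea is as follows. Take the formal heat kernel of the ambient Laplacian with pole on the null cone, and replace the squared distance $\Lambda$ in its exponent by $\Lambda-|T|^2$, where $T$ generates the dilations. The identity $\nabla T=\mathrm{Id}$ forces the resulting series to be formally \emph{harmonic}. Its Mellin transform in time is then harmonic up to a smooth error, and homogeneous of the degree that defines $P_{k,g}$. Its boundary value is the Green function.

Several ingredients have earlier sources. The transport equations are those of Hadamard~\cite{Ha} and Minakshisundaram--Pleijel~\cite{MP}. Parisini--Skenderis--Withers~\cite{PSW1, PSW2} related the ambient distance between points of the null cone to the parallel transport of $T$, and used it in an ansatz for conformal two-point functions. The first part of Step~\ref{step:phase} below is a version of their observation. Solving an extension problem by a Mellin transform of a heat kernel is the method of Stinga--Torrea~\cite{ST}; Garofalo--Tralli~\cite{GT} used modified heat kernels in this way for conformal powers on groups of Heisenberg type. For $0<k<1$, Mayer--Ndiaye~\cite{MN} expand the Green function by a different method, based on successive corrections. What we add is the homogeneity of the ambient Hadamard coefficients (Step~\ref{step:amplitude}) and the Green function it produces (Step~\ref{step:Green}).

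Section~\ref{sec:Heat} reviews the Hadamard coefficients. Section~\ref{sec:Ambient} reviews the ambient metric and the operators $P_{k,g}$. The theorem is stated in Section~\ref{sec:Green} and proved in Section~\ref{sec:Proof}.

\section{Hadamard Coefficients and Heat Invariants}\label{sec:Heat}
Let $h$ be a metric of any signature on a manifold of dimension $d$, and set $\Delta_h=-\dv\nabla$. On a normal neighborhood of a point $Y$, define $\Lambda(\exp_Y\xi)=h(\xi,\xi)$. By Gauss's lemma $E=\frac12\nabla\Lambda$ is the radial vector field, so that
\begin{equation}\label{eq:radial}
 h(E,E)=\Lambda,\qquad \nabla_EE=E,\qquad E(Y)=0,\qquad (\dv E)(Y)=d.
\end{equation}
Consider the operators
\[
 \cE_c=E+\tfrac12(\dv E-d)+c .
\]
\emph{For $c>0$, the operator $\cE_c$ is injective on smooth functions.} Indeed, along a ray $\varrho\mapsto\exp_Y(\varrho\xi)$, a solution of $\cE_cu=0$ is a constant multiple of $\varrho^{-c}$ times a positive smooth function, and so is bounded only if it is zero.

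The \emph{Hadamard coefficients} with pole $Y$ are the unique smooth solutions of
\begin{equation}\label{eq:transport}
 \cE_ju_j=-\Delta_hu_{j-1}\quad (j\geq0),\qquad u_{-1}=0,\qquad u_0(Y)=1.
\end{equation}
They depend smoothly on $Y$ (see, e.g.,~\cite[Chapter~2]{BGP}).

\begin{theorem}[Minakshisundaram--Pleijel~\cite{MP}; see also~\cite{BGM}]
On a closed Riemannian manifold, the heat kernel of $\Delta_h$ at $(Y,Y)$ has the expansion $(4\pi\tau)^{-\frac d2}\sum_j\tau^ja_{2j}(\Delta_h;Y)$ as $\tau\to0^+$, with $a_{2j}(\Delta_h;Y)=u_j(Y)$.
\end{theorem}

In normal coordinates, the Taylor coefficients of $h$ are universal polynomials in the curvature and its covariant derivatives. Solving~\eqref{eq:transport} in Taylor series therefore gives $u_j(Y)$ as a linear combination of complete contractions of weight $2j$, with coefficients that depend on neither the dimension nor the signature. This is the usual universal expression of the heat invariant $a_{2j}$ (see~\cite{BGM, Gi}).

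\section{Ambient Metric and Conformal Powers of the Laplacian}\label{sec:Ambient}
Let $(M^n,g)$ be a Riemannian manifold. Throughout,
\[
 k\in\tfrac12\N,\qquad m=\tfrac n2-k\in\N_0,\qquad s=\tfrac n2+k .
\]
Thus $k$ is an integer when $n$ is even and a half-integer when $n$ is odd.

The ambient metric~\cite{FG} is a Lorentzian metric near $\rho=0$ in $(0,\infty)_t\times M\times\R_\rho$ of the form
\begin{equation}\label{eq:ambient}
 \tg=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho ,
\end{equation}
where $g_\rho$ is a smooth family of metrics on $M$ with $g_0=g$. Asymptotic Ricci-flatness determines the Taylor series of $g_\rho$, to finite order when $n$ is even. We fix any smooth family with this expansion and write $\tD=\Delta_{\tg}$.

Put $T=t\partial_t$ and $Q=\tg(T,T)=2\rho t^2$. From~\eqref{eq:ambient} we see that $T=\frac12\nabla Q$ and $\mathcal L_T\tg=2\tg$. Hence
\begin{equation}\label{eq:T}
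 \nabla T=\mathrm{Id},\qquad \dv T=n+2,\qquad [T,\tD]=-2\tD .
\end{equation}

\emph{Fefferman--Graham's rule} evaluates a linear combination of complete contractions on $\tg$ and restricts it to $t=1$, $\rho=0$. Applied to $a_{2m}$, it gives the conformal invariant $\tilde a_{2m}(\Delta_g;\cdot)$. By Section~\ref{sec:Heat},
\begin{equation}\label{eq:rule}
 \tilde a_{2m}(\Delta_g;y)=u_m(Y),\qquad Y=(1,y,0),
\end{equation}
where the $u_j$ are the Hadamard coefficients of $\tg$ with pole $Y$.

\begin{remark}
Any other expression of $a_{2m}$ that is valid in dimension $n$ gives the same $\tilde a_{2m}$, by a standard count (cf.~\cite{Gi}). At a point where $h_{ij}=\delta_{ij}$ and $\partial h=0$, a monomial of weight $2m$ in the jets of $h$ carries at most $4m$ indices. In an invariant, each index value occurs an even number of times, so at most $2m<n$ values occur. Products with flat factors then show that a relation valid in dimension $n$ holds in dimension $n+2$. Being polynomial in $h^{-1}$ and the jets of $h$, it holds in every signature.
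\end{remark}

In the region $\rho<0$ we use the variables $r$ and $\lambda$ given by
\[
 \rho=-\tfrac12r^2,\qquad \lambda=\tfrac14r^2 .
\]
With $q=tr$ we have $\tg=-dq^2+q^2g^+$, where $g^+=r^{-2}(dr^2+g_{\rho})$ is the Poincar\'e metric. Thus $\tD=\partial_q^2+(n+1)q^{-1}\partial_q+q^{-2}\Delta_{g^+}$. Setting $L=\Delta_{g^+}-s(n-s)$, we get, for any function $b(x,\rho)$,
\begin{equation}\label{eq:cone}
 L(r^mb)=\tD(t^{-m}b)\big|_{t=1/r}.
\end{equation}

For integer $k$, the operator $P_{k,g}$ is the GJMS operator~\cite{GJMS}. For half-integer $k$, it is $4^k\Gamma(k)\Gamma(-k)^{-1}S(s)$, where $S(s)$ is the scattering matrix of $g^+$~\cite{GZ}; it is then defined modulo smoothing operators. In both cases $P_{k,g}$ is elliptic of order $2k$, and its full symbol is locally determined by $g$~\cite{GZ, JS}.

We may therefore assume that $M$ is closed. Replacing $M$ by $M\sqcup M$ if necessary, we may also assume that it bounds a compact manifold $\overline X$. Extend $g^+$ from a collar to the interior $X$ in such a way that $s(n-s)$ is not an $L^2$-eigenvalue (see the remark after~\cite[Theorem~1]{GZ}). A smooth function on $\overline X$ is called \emph{even} if its Taylor series at $M$ contains only even powers of $r$. We write $\dot C^\infty(\overline X)$ for the smooth functions vanishing to infinite order at $M$.

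To treat both parities of $n$ together, define
\[
 \ell_a(\lambda)=\Gamma(-a)\lambda^a\quad(a\in\R\setminus\N_0),\qquad
 \ell_a(\lambda)=\frac{(-1)^{a+1}}{a!}\lambda^a\log\lambda\quad(a\in\N_0).
\]
The classical expansion of the exponential integral $E_{a+1}$~\cite[\S8.19]{NIST} reads
\begin{equation}\label{eq:expint}
 \int_0^1\tau^{a-1}e^{-\lambda/\tau}\,d\tau=\ell_a(\lambda)+\text{an entire function of $\lambda$}\qquad(\lambda>0).
\end{equation}

\begin{proposition}[Mazzeo--Melrose~\cite{MM}, Graham--Zworski~{\cite[\S\S3--4]{GZ}}]\label{prop:scattering}\mbox{}
\begin{enumerate}
 \item The resolvent is a continuous map $\cR:\dot C^\infty(\overline X)\to r^sC^\infty(\overline X)$ with $L\cR=1$.
 \item Suppose that $LU=0$ on $X$ and that $U=r^m\big(F+\ell_k(\lambda)H\big)$ near $M$, with $F$ and $H$ even. Then $P_{k,g}(F|_M)=\Gamma(k)\,H|_M$.
\end{enumerate}
\end{proposition}

\begin{remark}
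Part~(2) only renormalizes the description of $P_{k,g}$ in~\cite{GZ}. For $k\notin\N$ it is the definition of the scattering matrix, namely $S(s)(F|_M)=4^{-k}\Gamma(-k)H|_M$. (As $g^+$ is even, the even formal solution has no pole when $2k$ is odd, and the evenness of $F$ fixes the splitting of $U$.) For $k\in\N$ it says that the coefficient of $r^s\log r$ in $U$ is $-2c_kP_{k,g}(F|_M)$, with $c_k=(-1)^k[4^kk!(k-1)!]^{-1}$.
\end{remark}

\section{Green Functions and Their Logarithmic Singularities}\label{sec:Green}
All kernels are taken with respect to the Riemannian density $v_g$. A \emph{Green function} of $P=P_{k,g}$ is the kernel $G(x,y)$ of an operator $K$ such that $PK-1$ is smoothing. By ellipticity, two Green functions differ, for each $y$, by a smooth function of $x$. In local coordinates, as $x\to y$,
\[
 G(x,y)=(\text{terms homogeneous of negative degree in $x-y$})-\gamma_P(y)\log|x-y|+\Oo(1).
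\]
This defines the \emph{logarithmic singularity} $\gamma_P$.

\begin{theorem}[Ponge~\cite{Po2}]\label{thm:main}
For every Riemannian manifold $(M^n,g)$ and every $k\in\frac12\N$ with $\frac n2-k\in\N_0$,
\[
 \gamma_{P_{k,g}}(y)=\frac{2}{\Gamma(k)}(4\pi)^{-\frac n2}\,\tilde a_{n-2k}(\Delta_g;y)\qquad\text{for all $y\in M$}.
\]
\end{theorem}

\begin{remark}
For odd $n$, one may also define $P_{k,g}$ by an exact Einstein filling, which agrees with the even metric $g^+$ only below order $r^n$. By~\cite{JS} this changes $P_{k,g}$ by an operator of order at most $2k-n$. A parametrix then changes by an operator of order less than $-n$, so $\gamma_{P_{k,g}}$ is unaffected.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:Proof}
For $y\in M$, let $\Lambda$, $E$, $\cE_c$ and $u_j$ be the objects of Section~\ref{sec:Heat} for the metric $\tg$ and the pole $Y=(1,y,0)$. Define
\[
 \phi=\Lambda-Q,\qquad V=T-E=-\tfrac12\nabla\phi,\qquad D=V+\tfrac12\dv V .
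\]

\begin{step}\label{step:phase}
The vector field $V$ is null, and $T\phi=\phi$. Thus $\phi=t\,\sigma(x,\rho,y)$ with $\sigma$ smooth. Moreover,
\begin{equation}\label{eq:sigma}
 \sigma+2\rho=g_{ij}(y)(x-y)^i(x-y)^j+\Oo\big(|x-y|^3+|\rho|\,|x-y|^2\big).
\end{equation}
\end{step}

By~\eqref{eq:radial} and~\eqref{eq:T} we have $\nabla_EV=E-E=0$, so $V$ is parallel along the geodesics issuing from $Y$. At $Y$ it equals the null vector $T$. Hence $V$ is null, and
\[
 \Lambda=\tg(T-V,T-V)=Q-2\tg(T,V)=Q+T\phi .
\]
This says that $T\phi=\phi$.

For~\eqref{eq:sigma}, use the coordinate $\eta=t\rho$ in place of $\rho$, so that $\tg=2\,dt\,d\eta+t^2g_{\eta/t}$. The straight lines of the $(t,\eta)$-plane $\{x=y\}$ are geodesics. On this plane we thus have $E=(t-1)\partial_t+\eta\partial_\eta$ and $T=t\partial_t+\eta\partial_\eta$. So $V=\partial_t$ there, that is, $d\phi=-2\,d\eta$. As $\phi(Y)=0$, the function $\phi+2\eta=t(\sigma+2\rho)$ vanishes to second order along $\{x=y\}$. On $\{t=1,\ \rho=0\}$ it equals $\Lambda$, whose Hessian at $Y$ is $2\tg$. This gives~\eqref{eq:sigma}.

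\begin{step}\label{step:amplitude}
For all $j\geq0$ we have $Tu_j=-ju_j$ and $Du_j=\tD u_{j-1}$. In particular, $u_j=t^{-j}\alpha_j(x,\rho,y)$ with $\alpha_j$ smooth.
\end{step}

Since $\dv T=n+2$, we have $\cE_c=T+c-D$. Also $4D=[\tD,\phi]$, so~\eqref{eq:T} and $T\phi=\phi$ give $[T,D]=-D$. Therefore $\cE_{j+1}(T+j)=(T+j+1)\cE_j$, and~\eqref{eq:transport} yields
\[
 \cE_{j+1}(T+j)u_j=-(T+j+1)\tD u_{j-1}=-\tD(T+j-1)u_{j-1}.
\]
As $u_{-1}=0$ and $\cE_{j+1}$ is injective, induction shows that $(T+j)u_j=0$ for all $j$. Equation~\eqref{eq:transport} now reduces to $Du_j=\tD u_{j-1}$. This proves Step~\ref{step:amplitude}.

\medskip
Let $\chi(x,\rho,y)$ be a cutoff function equal to $1$ near $\{x=y,\ \rho=0\}$. Take its support so small that it lies in the collar, that $\sigma$ and the $\alpha_j$ are defined on it, and that $\sigma+2\rho\geq\frac12d_g(x,y)^2$ on it. By Borel's lemma there is a smooth function $\alpha(\tau,x,\rho,y)$, supported in $[0,\frac12]\times\operatorname{supp}\chi$, whose Taylor series at $\tau=0$ is $\chi\sum_j\tau^j\alpha_j$. For $\rho\leq0$, excluding the points where $x=y$ and $\rho=0$, define
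\begin{equation}\label{eq:N}
 N(x,\rho,y)=(4\pi)^{-\frac n2}\int_0^1\tau^{-m-1}e^{-\sigma/4\tau}\alpha(\tau,x,\rho,y)\,d\tau .
\end{equation}

\begin{step}\label{step:solution}
We have $L(r^mN)=r^{m+2}e$, where $e(x,\rho,y)$ is smooth up to $\rho=0$, even at $x=y$.
\end{step}

For $t$ near $1$, put $W_\tau=e^{-\phi/4\tau}\beta_\tau$ with $\beta_\tau=\alpha(\tau/t,x,\rho,y)$. Since $\nabla\phi$ is null and $[\tD,\phi]=4D$,
\[
 \tD W_\tau=e^{-\phi/4\tau}\big(\tD-\tau^{-1}D\big)\beta_\tau .
\]
Where $\chi=1$, the Taylor series of $\beta_\tau$ is $\sum_j\tau^ju_j$, so $(\tD-\tau^{-1}D)\beta_\tau=\Oo(\tau^\infty)$ by Step~\ref{step:amplitude}. On the rest of $\operatorname{supp}\chi\cap\{\rho\leq0\}$, the phase $\phi$ has a positive lower bound. As $\phi\geq0$ on the whole of this set, $\tD W_\tau$ and all its derivatives in $(t,x,\rho,y)$ are $\Oo(\tau^\infty)$, uniformly on $\rho\leq0$.

Rescaling $\tau$ by $t$ shows that $t^{-m}N=(4\pi)^{-\frac n2}\int_0^\infty\tau^{-m-1}W_\tau\,d\tau$. Hence $\tD(t^{-m}N)$, which is homogeneous of degree $-m-2$, is smooth up to $\rho=0$. The claim follows from~\eqref{eq:cone}.

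\begin{step}\label{step:Green}
The kernel $G(x,y)=\Gamma(k)^{-1}N(x,0,y)$ is a Green function of $P_{k,g}$.
\end{step}

Let $f\in C^\infty(M)$ and write $Nf=\int_MN(\cdot,\cdot,y)f(y)v_g(y)$. We first find the boundary expansion of $Nf$. Since $\sigma=4\lambda+(\sigma+2\rho)$,
\[
 Nf=\int_0^1\tau^{k-1}e^{-\lambda/\tau}A(\tau,x,\lambda)\,d\tau,\qquad
 A=(4\pi\tau)^{-\frac n2}\int_Me^{-(\sigma+2\rho)/4\tau}\alpha\,f(y)\,v_g(y).
\]
By~\eqref{eq:sigma} and the Morse lemma with parameters, a change of the variable $y$ turns $\sigma+2\rho$ into a Euclidean square norm. So $A$ is the Euclidean heat kernel integrated against a smooth function. It is therefore smooth up to $\tau=0$, and $A(0,x,0)=u_0(1,x,0)f(x)=f(x)$.

Expand $A=\sum_{j<J}\tau^jA_j(x,\lambda)+\Oo(\tau^J)$. The remainder contributes to $Nf$ a function of class $C^J$ on $\lambda\geq0$. By~\eqref{eq:expint}, the $j$-th term contributes $\ell_{k+j}A_j$ plus a smooth function. Moreover $\ell_{k+j}=b_j\lambda^j\ell_k$ for constants $b_j$, with $b_0=1$. Let $H(x,\lambda)$ be a Borel sum of $\sum_jb_j\lambda^jA_j$. Then $F=Nf-\ell_kH$ is of class $C^J$ in $(x,\lambda)$ for every $J$. Thus
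\begin{equation}\label{eq:expansion}
 Nf=F+\ell_k(\lambda)H,\qquad F,H\text{ even},\qquad F|_M=Nf|_{\rho=0},\qquad H|_M=f .
\end{equation}

We next remove the error in Step~\ref{step:solution}. Near $M$,
\[
 L=-(r\partial_r-m)(r\partial_r-m-2k)+r^2L',
\]
where $L'$ is a differential operator in $r\partial_r$ and $\partial_x$ with even coefficients. The first term multiplies $r^{m+2j}$ by $4j(k-j)$, and it sends $r^{m+2k}\log r$ to $-2kr^{m+2k}$. So the equation $LN'=r^{m+2}e$ has a formal solution in the powers $r^{m+2j}$, $j\geq1$, together with $r^{m+2j}\log r$, $j\geq k$, when $k\in\N$.

Take a Borel sum, with $y$ as a parameter, and correct its error in $\dot C^\infty(\overline X)$ by means of $\cR$. The correction lies in $r^sC^\infty(\overline X)$ and is annihilated by $L$ to infinite order. By the formula for $L$, it is $r^s$ times an even function. We obtain an exact solution on $X$, smooth in $y$, which near $M$ has the form
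\[
 N'=r^m\big(F'+\ell_k(\lambda)H'\big),\qquad F'|_{r=0}=0,
\]
where $F'$ and $H'$ are smooth in $(x,r,y)$ and even in $r$.

Now $U=\int_M(r^mN-N')f(y)v_g(y)$ solves $LU=0$. By~\eqref{eq:expansion} and Proposition~\ref{prop:scattering}(2),
\[
 P_{k,g}\int_MG(\cdot,y)f(y)v_g(y)=f-\int_MH'(\cdot,0,y)f(y)v_g(y).
\]
The kernel $H'(x,0,y)$ is smooth, so Step~\ref{step:Green} is proved.

\begin{step}
The logarithmic singularity of $G$ is $2\Gamma(k)^{-1}(4\pi)^{-\frac n2}\,\tilde a_{2m}(\Delta_g;y)$.
\end{step}

Set $\rho=0$ in~\eqref{eq:N}. Near the diagonal, $\alpha=\sum_{j\leq m}\tau^j\alpha_j+\Oo(\tau^{m+1})$, and the remainder contributes a bounded function. Applying~\eqref{eq:expint} with $a=j-m$ and with $\sigma/4$ in place of $\lambda$, we get
\[
 G(x,y)=\frac{(4\pi)^{-\frac n2}}{\Gamma(k)}\Bigg(\sum_{j<m}(m-j-1)!\,\alpha_j\Big(\frac4\sigma\Big)^{m-j}-\alpha_m\log\sigma\Bigg)+\Oo(1).
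\]
By~\eqref{eq:sigma}, $\sigma$ is $|x-y|^2$ times a positive smooth function of the polar coordinates of $x-y$. Hence the sum over $j<m$ consists of homogeneous terms and a bounded remainder, while
\[
 \alpha_m\log\sigma=2\alpha_m(y,0,y)\log|x-y|+\Oo(1).
\]
Finally, $\alpha_m(y,0,y)=u_m(Y)=\tilde a_{2m}(\Delta_g;y)$ by~\eqref{eq:rule}. As $2m=n-2k$, Theorem~\ref{thm:main} follows.\qed

\begin{remark}
Steps~\ref{step:phase}--\ref{step:Green} use only the form~\eqref{eq:ambient} of $\tg$, and they do not need $m$ to be an integer. So~\eqref{eq:N} also gives a Green function of the normalized scattering operator for every non-integer $k>0$ and every even asymptotically hyperbolic metric for which $s(n-s)$ is not an eigenvalue.
\end{remark}

\end{document}
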